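# Slow light is superadiabatic to all orders, at all depths and for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an adiabatic theorem for the exact Maxwell–Schrödinger equations of a resonant $\Lambda$ medium. For a slowly varying input with beams of any relative strength, the nonadiabatic oscillations of all the atoms together are smaller than any power of the slowness parameter $\varepsilon$, uniformly in time and in the length of the medium. We also prove that shape-preserving pulses are accurate to order $\varepsilon^3x$ at depth $x$ and fail at $x\sim\varepsilon^{-3}$. Adiabaticity outlives them.

---

Light can be slowed down and stored in a gas [1] because the atoms remain dark while the fields change. For one atom in prescribed fields, the adiabatic theorem guarantees this. In a medium, however, only the fields at the entrance are prescribed. An atom deep inside sees light that has been reshaped by all the atoms before it, and it is not obvious that this light still varies slowly. Leonhardt and Dávila Romero [2] argued that the nonlinear dynamics itself preserves adiabaticity, a property they named superadiabaticity. Here we prove a quantitative form of their claim, with optimal bounds.

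The argument of Ref. [2] concerns the complex-time level crossings of an approximate solution that generalizes the adiabatons of Grobe, Hioe, and Eberly [3]. Such solutions are obtained by inserting an adiabatic atomic state into Maxwell's equations. The perturbative theory of Fleischhauer and Manka [4], the adiabaticity criteria of Refs. [5] and recent multilevel extensions [6] proceed in the same way, without control of the accumulated error. Integrability [7] has supplied exact solitons [8] and inverse scattering theories [9], while nonlinear adiabatic theorems [10] have been proved for other equations. To our knowledge, none of these works bounds the nonadiabaticity of a general pulse in a long medium. We obtain such bounds to all orders, including storage and retrieval. Our method is to control the entire medium by a single damped test atom at its entrance.

Consider atoms with amplitudes $\psi_\pm$ in two ground states and $\psi_e$ in the excited state, at exact resonance with two co-propagating beams of Rabi frequencies $\Omega_\pm$. As in Ref. [2], both transitions have the same coupling $g$, and spontaneous emission is neglected. Let $t$ be the retarded time and $x=\int g\,dz/(2c)$ the depth. A bar denotes complex conjugation. For the column vectors $q=(\bar\Omega_+,\bar\Omega_-)/2$ and $a=(\psi_+,\psi_-)$, and for $e=-i\psi_e$, the Maxwell–Schrödinger equations are

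$$
\partial_t a=-qe,\qquad \partial_t e=q^\dagger a,\qquad \partial_x q=-a\bar e. \tag{1}
$$

With $\psi=(a,e)$, $\rho=\psi\psi^\dagger$, $\hat e=(0,0,1)$ and $P=\hat e\hat e^\dagger$, they read

$$
\partial_t\psi=U\psi,\qquad \partial_xU=[\rho,P],\qquad U=\begin{pmatrix}0&-q\\ q^\dagger&0\end{pmatrix}. \tag{2}
$$

We prescribe a slow input and an initially dark medium,

$$
q(0,t)=W(\varepsilon t)\,n(\varepsilon t),\qquad \psi(x,0)=(d(0),0),\qquad d=(\bar n_2,-\bar n_1). \tag{3}
$$

A dot denotes the derivative with respect to $\tau=\varepsilon t$, and $w(t)=W(\varepsilon t)$. We make two assumptions.

- The complex envelope $W$ is smooth and is constant near $\tau=0$. Its derivatives of every positive order are bounded and integrable on $[0,\infty)$.
- The polarization $n$ is a smooth unit vector that varies only on a compact set $J\subset(0,\infty)$, on which $W\ne0$.

The polarization may turn through any angle, and outside $J$ the light may be switched off and on again. By moving a phase into $W$ we arrange $n^\dagger\dot n=0$. Then $\dot d=\vartheta n$ and $\dot n=-\bar\vartheta d$, with $\vartheta$ supported in $J$. Picard iteration gives a unique smooth solution for all $x,t\ge0$, because $|\psi|=1$ and $|q|\le|w|+x$.

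Our main result is that, for all sufficiently small $\varepsilon$, all integers $j,k\ge0$ and **all** $x,t\ge0$,

$$
\int_0^\infty|\partial_t^je|^2\,dx\lesssim\varepsilon^{2j+1}, \tag{4}
$$

$$
|\partial_t^je|\lesssim\varepsilon^{j+1}+\varepsilon^k\ln(2+t), \tag{5}
$$

$$
\big|\partial_t^j\big(|q|^2-|w|^2\big)\big|\lesssim\varepsilon^{j+2}. \tag{6}
$$

Throughout, the constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $W$, $n$ and the integer orders involved.

For $j=0$, Eq. (4) bounds the total number of excited atoms. For $j=1$ it bounds the total population of the bright ground state while the light is on, since $\partial_te=q^\dagger a$. Equation (6) shows that propagation does not close the gap between the dressed levels $0$ and $\pm|q|$. A nonadiabatic transition would make $e$ oscillate at the Rabi frequency. However, for a smooth window $\chi$ of compact support and any frequency $\nu\neq0$, integration by parts turns Eq. (4) into

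$$
\int_0^\infty\Big|\,\varepsilon\!\int\chi(\varepsilon t-\tau_0)\exp(i\nu t)\,e(x,t)\,dt\,\Big|^2dx\lesssim\varepsilon\,(\varepsilon/\nu)^{2j}
$$

for every $j$, wherever in $t>0$ the window is placed. Such oscillations thus lie beyond all orders in $\varepsilon$, as they do in Berry's superadiabatic theory of a single atom [11].

The proof has three steps. We first bound the medium in terms of a test atom, then estimate the test atom, and finally combine the two. The use of a complex spectral parameter for a priori bounds is familiar from other integrable equations [12].

**First**, place at depth $x$ a test atom $\varphi=(\alpha,\eta)$ that feels the light but does not act on it. We give its excited level a complex decay rate $\kappa$ with $\operatorname{Re}\kappa\ge0$:

$$
\partial_t\varphi=(U-\kappa P)\varphi,\qquad \varphi(x,0)=\psi(x,0). \tag{7}
$$

The propagator is a contraction, so $|\varphi|\le1$. Define also the matrix $T(x,t;\lambda)$, entire in $\lambda$, by $\partial_xT=\lambda\rho T$ and $T=1$ at $x=0$. These two equations form the known Lax pair [7,8]. With $U_0=U|_{x=0}$,

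$$
\partial_x\varphi=\kappa^{-1}(1-\rho)\varphi,\qquad \partial_tT=(U+P/\lambda)T-T(U_0+P/\lambda). \tag{8}
$$

Indeed, by Eq. (2), the difference of the two sides of the first identity solves the differential equation (7) and vanishes at $t=0$. The difference in the second solves the equation for $T$ and vanishes at $x=0$.

Fix $t$ and an arbitrary length $L$, and let $\|\cdot\|$ be the norm of $L^2(0,L)$. Introduce the row vectors

$$
F(x,\lambda)=\psi^\dagger T,\qquad \Phi(\lambda)=\varphi(0,t;\kappa)^\dagger\quad\text{with }\kappa=1/\bar\lambda .
$$

Both are analytic in $\lambda\ne0$. For any constant vector $\xi$,

$$
\partial_x|T\xi|^2=2\operatorname{Re}\lambda\,|F\xi|^2. \tag{9}
$$

We claim that

$$
|F\xi|\le2|\xi|,\qquad \|F\xi\|\le2|\xi|\,|\operatorname{Re}\lambda|^{-1/2} \tag{10}
$$

whenever $\operatorname{Re}\lambda\le0$, and also for $\operatorname{Re}\lambda>0$ provided that $\Phi\xi=0$ and $|\Phi|\ge1/2$.

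The first case follows directly from Eq. (9). In the second, Eq. (8) gives $\partial_x(\varphi^\dagger T\xi)=\lambda\varphi^\dagger T\xi$, so $T\xi$ is orthogonal to $\varphi$ at every depth. Bessel's inequality for the unit vector $\psi$ then yields

$$
\partial_x\ln|T\xi|^2=2\operatorname{Re}\lambda\,\frac{|\psi^\dagger T\xi|^2}{|T\xi|^2}
\le2\operatorname{Re}\lambda\Big(1-\frac{|\psi^\dagger\varphi|^2}{|\varphi|^2}\Big)=\partial_x\ln|\varphi|^2 .
$$

Since $|\varphi|\le1$, we get $|T\xi|\le|\xi|/|\Phi|$ at every depth, and Eq. (9) completes the claim. This is the protection mechanism: whatever the medium does, the growth of $T\xi$ is limited by the loss of the test atom at the entrance.

On the imaginary axis we need a Plancherel inequality, of a kind standard for dissipative Volterra operators [13]:

$$
\Big\|\int_{-i\infty}^{i\infty}FG\,d\lambda\Big\|^2\le2\pi\int_{-i\infty}^{i\infty}|G(\lambda)|^2\,|d\lambda| . \tag{11}
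$$

To prove it, take $f\in L^2(0,L)$ and solve $\partial_xb=\lambda\rho b+\psi f$ with $b(0)=0$. The function $Q(\lambda)=\operatorname{Re}\int_0^L\bar f\,\psi^\dagger b\,dx$ is harmonic, and

$$
2Q=|b(L)|^2-2\operatorname{Re}\lambda\,\|\psi^\dagger b\|^2 .
$$

For $\operatorname{Re}\lambda<0$ this gives $|\operatorname{Re}\lambda|\,\|\psi^\dagger b\|^2\le Q\le\|f\|\,\|\psi^\dagger b\|$, and hence $0\le Q\le\|f\|^2/|\operatorname{Re}\lambda|$. On the imaginary axis $T$ is unitary, so $2Q=|\int F^\dagger f\,dx|^2$. A nonnegative harmonic function dominates the Poisson integral of its boundary values. Thus, for $s>0$,

$$
\frac1\pi\int_{-\infty}^{\infty}\frac{s^2\,Q(i\nu)}{s^2+\nu^2}\,d\nu\le s\,Q(-s)\le\|f\|^2 .
$$

Letting $s\to\infty$ gives the dual form of Eq. (11).

The time derivatives of $e$ are encoded in residues of $F$. Define

$$
h_0=\hat e/\lambda,\qquad h_{j+1}=(\partial_t-U_0-P/\lambda)h_j,\qquad f_j=\operatorname{Res}_{\lambda=0}Fh_j . \tag{12}
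$$

Each $h_j$ is a polynomial in $1/\lambda$ without constant term. Equation (8) and $\hat e^\dagger T=\hat e^\dagger+\lambda\int_0^xeF\,dx'$ give

$$
\partial_tF=\bar e\int_0^xeF\,dx'+\frac{\bar e\,\hat e^\dagger}{\lambda}-F(U_0+P/\lambda).
$$

The term $\hat e^\dagger h_j/\lambda$ has no residue. Moreover, $\partial_t\Phi=-\Phi(U_0+P/\lambda)$. Therefore

$$
f_0=\bar e,\qquad \partial_tf_j=f_{j+1}+\bar e\int_0^xef_j\,dx',\qquad \Phi h_j=\lambda^{-1}\partial_t^j\bar\eta . \tag{13}
$$

From now on $\alpha$ and $\eta$ refer to the test atom at the entrance.

Suppose that $|\Phi|\ge1/2$ for $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge r$. Suppose also that we have a vector function $G$ on the right half-plane, made of two pieces: $G_{\rm in}$ for $0<|\lambda|\le r$ and $G_{\rm out}$ for $|\lambda|\ge r$. Each piece is to be analytic in the interior of its region, continuous up to the boundary, and such that

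$$
\Phi G=\lambda^{-1}\partial_t^j\bar\eta,\qquad |G_{\rm in}|\le A/r,\qquad |G_{\rm out}|\le A/|\lambda| . \tag{14}
$$

Write $2\pi if_j=\oint Fh_j\,d\lambda$ over a circle of large radius $R$. By Eq. (10), the left semicircle contributes a term whose norm vanishes as $R^{-1/2}$. So does $F(h_j-G_{\rm out})$ on the right semicircle, because $\Phi(h_j-G_{\rm out})=0$. We deform the remaining integral of $FG_{\rm out}$ by Cauchy's theorem and obtain

$$
2\pi i\,f_j=\int_{-i\infty}^{i\infty}FG\,d\lambda+\int_{\mathcal C}F\,(G_{\rm out}-G_{\rm in})\,d\lambda , \tag{15}
$$

where $\mathcal C$ is the right semicircle of radius $r$. On $\mathcal C$ we have $\Phi(G_{\rm out}-G_{\rm in})=0$. Hence Eq. (10) applies there, and its singularity at the ends of $\mathcal C$ is integrable. Together with Eq. (11), this gives the first of the bounds

$$
\|f_j\|\lesssim\frac{A}{\sqrt r},\qquad |f_j(x)|\lesssim A+\int_{|\lambda|>r}|\lambda G_{\rm out}-G_\infty|\,\Big|\frac{d\lambda}{\lambda}\Big| . \tag{16}
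$$

In the second, $G_\infty=\lim_{\lambda\to\infty}\lambda G_{\rm out}$, and the integral runs along the imaginary axis. It follows from the pointwise part of Eq. (10), after the integral of $FG_\infty/\lambda$ over $r<|\lambda|<R$ is deformed into two left semicircles. Neither bound contains $L$.

**Second**, we estimate the test atom. In this step $x=0$ and primes denote $\partial_t$. All estimates are uniform in $t\geq0$ and $\operatorname{Re}\kappa\ge0$.

For large $|\kappa|$ the excited amplitude is tied to the ground amplitudes. Let the row vector $u$ solve the Riccati equation

$$
u'=q^\dagger-\Lambda u,\qquad \Lambda=\kappa-uq . \tag{17}
$$

Then $(\eta-u\alpha)'=-\Lambda(\eta-u\alpha)$, so $\eta=u\alpha$ at all times if $u(0)d(0)=0$. We show that there is a constant $\kappa_0$ such that, for $|\kappa|\ge\kappa_0$, there is such a solution, analytic in $\kappa$, with

$$
|\partial_t^lu|\lesssim\varepsilon^l/|\kappa|,\qquad l=0,1,2,\dots \tag{18}
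$$

Let $\mu\simeq1/\kappa$ be the small root of $\kappa=1/\mu+\mu|q|^2$. Its real part is nonnegative, and $|\mu q|\le1/2$ if $\kappa_0$ is large. One verifies that

$$
X=\begin{pmatrix}1&-\mu q\\-\mu q^\dagger&1\end{pmatrix}\quad\text{obeys}\quad X(U-\kappa P)=-\operatorname{diag}(\mu qq^\dagger,1/\mu)\,X .
$$

Equation (17) states that a multiple $v=v_e\,(-u,1)$, with $v_e'=\Lambda v_e$, solves $v'=-v(U-\kappa P)$. Writing $v\propto(-y,1)X$, we obtain $u=(\mu q^\dagger+y)/(1+\mu yq)$ and

$$
y'=yM+Y_{eg}-yY_{gg}+Y_{ee}\,y-(yY_{ge})\,y . \tag{19}
$$

Here $M=\mu qq^\dagger-1/\mu$, and the $Y$'s are the ground and excited blocks of $Y=X'X^{-1}$. The matrix $M$ is normal. Its eigenvalues have nonpositive real parts, so it generates a contractive flow, and $M^{-1}=O(1/|\kappa|)$. The matrix $Y/\varepsilon$ and its $\tau$-derivatives are $O(1/|\kappa|)$, both uniformly and in $L^1(d\tau)$.

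Choose $y(0)=0$, which gives $u(0)d(0)=0$. As long as $|y|\le1$, the modulus $|y|$ grows at a rate of at most $4|Y|$. For large $\kappa_0$ the solution therefore exists for all times, with $|y|\lesssim1/|\kappa|$.

To bound the derivatives, solve Eq. (19) by a formal series $\sum_{i\ge1}\varepsilon^iy_i(\tau)$. Each order determines $y_iM$ from the preceding ones. By induction, $y_i$ and its $\tau$-derivatives are $O(|\kappa|^{-i-1})$, uniformly and in $L^1(d\tau)$, and they vanish at $\tau=0$. The sum up to order $l$ leaves a residual of norm $O(\varepsilon^l|\kappa|^{-l-1})$ in $L^1(dt)$. By Gronwall's inequality, it differs from $y$ by at most that order. In the equation for this difference, each time derivative costs at most a factor $|\kappa|$. Taking $l$ derivatives proves Eq. (18).

Since $|v|$ is nondecreasing and $|u|$ is bounded, we also have $|\exp(-\int_{t_1}^{t_2}\Lambda\,dt)|=|v_e(t_1)/v_e(t_2)|\lesssim1$ for $t_1\le t_2$.

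Next put $m=1+|\kappa|$ and suppose that $m\varepsilon\le1$. In this range we use the adiabatic series

$$
\varphi^{(k)}=\sum_{i=0}^k\varepsilon^i\,(D_id+C_in,\;H_i).
$$

Its coefficients follow from $D_0=1$, $C_0=H_0=0$ and

$$
H_{i+1}=-\frac{\vartheta D_i+\dot C_i}{W},\qquad C_i=\frac{\kappa H_i+\dot H_{i-1}}{\bar W},\qquad D_i=\int_0^\tau\bar\vartheta C_i\,d\tau'\quad(i\ge1). \tag{20}
$$

The functions $H_i$ and $C_i$ are supported in $J$, where $W\neq0$. As polynomials in $\kappa$, $H_i$ has degree at most $i-1$, while $C_i$ and $D_i$ have degree at most $i$. For $k\geq1$, the remainder $\delta=\varphi-\varphi^{(k)}$ vanishes initially and obeys $\delta'=(U-\kappa P)\delta+S$, with

$$
S=(S_g,S_e)=-\varepsilon^{k+1}\big((\dot C_k+\vartheta D_k)\,n,\;\dot H_k\big). \tag{21}
$$

This source acts for a time $O(1/\varepsilon)$, and $|\partial_t^lS_g|+m|\partial_t^lS_e|\lesssim\varepsilon^{l+1}(m\varepsilon)^k$. We claim that

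$$
|\partial_t^l\delta_g|\lesssim(m\varepsilon)^km^{-l},\qquad |\partial_t^l\delta_e|\lesssim(m\varepsilon)^km^{-l-1}. \tag{22}
$$

Contractivity gives $|\delta|\lesssim(m\varepsilon)^k$. For $|\kappa|\le\kappa_0$, Eq. (22) follows by differentiating the equation for $\delta$.

For $|\kappa|\ge\kappa_0$, put $\omega=\delta_e-u\delta_g$. Then $\omega'=-\Lambda\omega+\sigma_0$ with $\sigma_0=S_e-uS_g$. Define $\sigma_{i+1}=-(\sigma_i/\Lambda)'$, so that

$$
\omega=\sum_{i<l}\sigma_i/\Lambda+\omega_l,\qquad \omega_l'=-\Lambda\omega_l+\sigma_l,\qquad \omega_l(0)=0 .
$$

By Eq. (18), each step gains a factor $\varepsilon/m$. Hence $|\omega_l|\lesssim\int|\sigma_l|\,dt\lesssim(\varepsilon/m)^l(m\varepsilon)^k/m$. Each derivative of $\omega_l$ costs at most a factor $m$, so

$$
|\partial_t^l\omega|\lesssim\varepsilon^l(m\varepsilon)^k/m\le(m\varepsilon)^km^{-l-1}.
$$

Equation (22) now follows by induction on $l$ from $\delta_e=u\delta_g+\omega$ and $\delta_g'=-q\delta_e+S_g$.

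With $k=1$ we find $|d^\dagger\alpha-1|\lesssim m\varepsilon$. We may therefore fix a small constant $c_0$ such that $|d^\dagger\alpha|\ge1/2$ for $|\kappa|\le c_0/\varepsilon$. In this range, the choice $k=j+2$ gives

$$
\Gamma(\kappa)\equiv\frac{\partial_t^j\eta}{d^\dagger\alpha}=\varepsilon^{j+1}\partial_\tau^jH_1+O(m\varepsilon^{j+2}), \tag{23}
$$

where $H_1=-\vartheta/W$ does not depend on $\kappa$.

**Third**, we combine these results. Take $r=\varepsilon/c_0$, with $\varepsilon$ so small that $1/r\ge\kappa_0$. For $|\kappa|\ge1/r$ we have $\partial_t^j\eta=u_j\alpha$, where $u_0=u$ and $u_{j+1}=u_j'-(u_jq)u$. There $1/|\kappa|\lesssim\varepsilon$, so Eq. (18) gives $|u_j|\lesssim\varepsilon^j/|\kappa|$. With $\kappa=1/\bar\lambda$, set

$$
G_{\rm in}=\lambda^{-1}\,(u_j^\dagger,0),\qquad G_{\rm out}=\lambda^{-1}\,\overline{\Gamma(\kappa)}\;(d,0). \tag{24}
$$

Both are analytic in $\lambda$ and satisfy Eq. (14) with $A\lesssim\varepsilon^{j+1}$. In the outer region, $|\Phi|\ge|d^\dagger\alpha|\ge1/2$.

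The integral in Eq. (16) becomes $\int|\Gamma(\kappa)-\Gamma(0)|\,|d\kappa/\kappa|$ over imaginary $\kappa$ with $|\kappa|\le c_0/\varepsilon$. By Eq. (23), the part with $|\kappa|\ge1$ is $O(\varepsilon^{j+1})$. For $|\kappa|\le1$ and any $k\ge j+2$,

$$
|\Gamma(\kappa)-\Gamma(0)|\lesssim\min\big\{\varepsilon^{j+2}|\kappa|+\varepsilon^k,\;|\kappa|(1+t)\big\}.
$$

The first estimate comes from Eq. (22). The second comes from Duhamel's formula, $|\varphi(\kappa)-\varphi(0)|\le|\kappa|t$, since $\partial_t^j\eta$ is linear in $\varphi$ with bounded coefficients polynomial in $\kappa$. Integrating, we arrive at

$$
\|f_j\|\lesssim\varepsilon^{j+1/2},\qquad |f_j|\lesssim\varepsilon^{j+1}+\varepsilon^k\ln(2+t). \tag{25}
$$

Now differentiate the recursion (13) repeatedly and apply the Cauchy–Schwarz inequality to its integral. Induction on $l$, for all $j$ at once, shows that $\partial_t^lf_j$ obeys Eq. (25) with $j$ replaced by $j+l$. Since $f_0=\bar e$ and $L$ is arbitrary, this proves Eqs. (4) and (5). Finally, Eq. (1) gives $|q|^2-|w|^2=-\partial_t\int_0^x|e|^2dx'$, so Eq. (6) follows from Eq. (4). This completes the proof.

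For $j=0$ we used only the supremum of $|w|$ and its total variation outside a neighborhood of $J$. The bounds (4) and (5) on the excited amplitude itself therefore survive arbitrarily fast switching of the light there. For a weak probe, such insensitivity was found by Matsko *et al.* [14].

We can now determine the accuracy of the shape-preserving pulses. Let $n_*(x,t)$ and $d_*(x,t)$ be the values of $n$ and $d$ at a slow time $\tau_*$ with $\int_{\tau_*}^{\varepsilon t}|W|^2d\tau=\varepsilon x$, or at $\tau=0$ if there is no such time. The solution of Refs. [2,3] is $q_*=wn_*$, $a_*=d_*$. The profile $n_*$ is constant along $dx/dt=|w|^2$. Its $x$-derivative is $O(\varepsilon)$ and is supported on a length $O(1/\varepsilon)$.

For all times, including periods of storage, we have

$$
\int_0^\infty\big(1-|d_*^\dagger a|^2\big)\,dx\lesssim\varepsilon+\varepsilon^2t . \tag{26}
$$

Compared with the pulse length $1/\varepsilon$, this is small for $t\ll\varepsilon^{-3}$. To prove it, note that the integrand equals $|e|^2+|n_*^\dagger a|^2$, and that Eq. (1) implies $\partial_t(aa^\dagger)=\partial_x(qq^\dagger)$. Hence

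$$
\partial_t\int_0^L|n_*^\dagger a|^2dx=|n_*^\dagger q|^2_{x=L}-|w|^2-\int_0^L\operatorname{tr}\big[\partial_x(n_*n_*^\dagger)\,(qq^\dagger+|w|^2aa^\dagger)\big]dx .
$$

The first two terms together are at most $O(\varepsilon^2)$, by Eq. (6). In the trace, the first factor is traceless, and the eigenvalues of the second differ by

$$
\big[(|q|^2-|w|^2|a|^2)^2+4|w|^2|\partial_te|^2\big]^{1/2}\lesssim\varepsilon^2+|e|^2+|\partial_te| .
$$

By Eq. (4) the integral is also $O(\varepsilon^2)$, which proves Eq. (26).

It follows that the powers in Eqs. (4) and (6) are optimal for every nonconstant $n$. By Eq. (26), the $L^2$ norm of $a-d(0)$ reaches the order $\varepsilon^{-1/2}$ within a time $O(1/\varepsilon)$. Now $\partial_ta=-qe$, the field is bounded, and $e$ vanishes near $t=0$. By Taylor's formula, the $L^2$ norm of $\partial_t^je$ must therefore reach the order $\varepsilon^{j+1/2}$. The same argument applied to $\int|e|^2dx$ covers Eq. (6).

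If $|W|$ is bounded away from zero, we obtain a pointwise bound that includes the phases:

$$
|q-q_*|\lesssim\varepsilon^3x\qquad\text{for }t\le\exp(1/\varepsilon). \tag{27}
$$

For these times Eq. (5) gives $|\partial_t^je|\lesssim\varepsilon^{j+1}$. Equation (1) implies the exact relations

$$
a^\dagger\partial_tq=\partial_t^2\bar e+|q|^2\bar e,\qquad \partial_x(q^\dagger\partial_tq)=-\partial_t(e\,\partial_t\bar e).
$$

By the second and Eq. (4), $q^\dagger\partial_tq=\bar ww'+O(\varepsilon^3)$. With $\mathcal D=\partial_t+|w|^2\partial_x-w'/w$, we find

$$
\begin{aligned}
a^\dagger\mathcal Dq&=\partial_t^2\bar e+\big(|q|^2-|w|^2|a|^2\big)\bar e-(w'/w)\,\partial_t\bar e=O(\varepsilon^3),\\
q^\dagger\mathcal Dq&=(w'/w)\big(|w|^2-|q|^2\big)-|w|^2\bar e\,\partial_te+O(\varepsilon^3)=O(\varepsilon^3).
\end{aligned} \tag{28}
$$

The vectors $a$ and $q/|q|$ are orthonormal up to $O(\varepsilon^2)$, so $\mathcal Dq=O(\varepsilon^3)$. Integrating $q/w$ along $dx/dt=|w|^2$ gives Eq. (27).

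The range $x\ll\varepsilon^{-3}$ cannot be extended. Let $W=1$, let $n$ be any nonconstant profile, and fix $Z_0>0$. We show that the supremum of $|q-q_*|$ over $x\le Z_0\varepsilon^{-3}$ and $t\le\varepsilon^{-4}$ stays away from zero as $\varepsilon\to0$.

Suppose that it tends to zero along some sequence. Use the coordinates $Z=\varepsilon^3x\le Z_0$ and $\theta=\varepsilon(t-x)$, with $\theta$ in a fixed interval $[0,\theta_0]$ that contains $J$ in its interior. Then $n_*=n(\theta)$ and $\mathcal D=\varepsilon^3\partial_Z$. Put $p=d(\theta)^\dagger q$, $\zeta=d(\theta)^\dagger a$ and $E=\bar e/\varepsilon$. By Eq. (5), $E$ and its $\theta$-derivatives are bounded. We have $p\to0$ and $n_*^\dagger a\to0$ uniformly, and therefore

$$
|\zeta|\to1,\qquad \partial_\theta\zeta=\bar\vartheta\,n_*^\dagger a-p\bar E\to0 .
$$

From $\partial_tq=a\bar e+O(\varepsilon^3)$ and Eq. (28),

$$
\partial_\theta p=\bar\vartheta+\zeta E+o(1),\qquad \partial_Zp=\zeta\,\partial_\theta^2E+O(|E|)+o(1).
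$$

Since $p\to0$ and $\zeta E$ has a bounded $\theta$-derivative, the first relation gives $\zeta E\to-\bar\vartheta$ uniformly. Multiply the second by a test function of $\theta$, integrate over $\theta$ and $Z$, and integrate by parts twice in $\theta$. The left side tends to zero, and in the limit we obtain $|\ddot\vartheta|\lesssim|\vartheta|$. As $\vartheta$ vanishes near zero, it vanishes identically, which is a contradiction. Thus every nontrivial profile departs from the shape-preserving solution at depths of order $\varepsilon^{-3}$, while Eqs. (4)–(6) remain valid.

The limits of our results are those of the model (1). Equal couplings are needed for the Lax pair, and for unequal couplings the pulses may steepen and lose adiabaticity [5]. Spontaneous emission is not covered by the proof. As a first-order estimate, a decay rate $\gamma$ scatters photons at a total rate proportional to $\gamma\int|e|^2dx\lesssim\gamma\varepsilon$. The pulse covers a length of order $1/\varepsilon$, so we expect these losses to be negligible while $\gamma\varepsilon^2t\ll1$.

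*Summary.* We proved that slow light in a lossless resonant $\Lambda$ medium is adiabatic to all orders, with optimal bounds that are uniform in time and in the length of the medium. Shape-preserving pulses describe the light up to depths of order $\varepsilon^{-3}$ and in general no further. The atoms continue to follow their dark states beyond that depth, because the Lax pair ties the whole medium to a single test atom at its entrance.

---

[1] L. V. Hau, S. E. Harris, Z. Dutton, and C. H. Behroozi, Nature **397**, 594 (1999); C. Liu, Z. Dutton, C. H. Behroozi, and L. V. Hau, Nature **409**, 490 (2001).

[2] U. Leonhardt and L. C. Dávila Romero, arXiv:quant-ph/0506147.

[3] R. Grobe, F. T. Hioe, and J. H. Eberly, Phys. Rev. Lett. **73**, 3183 (1994).

[4] M. Fleischhauer and A. S. Manka, Phys. Rev. A **54**, 794 (1996).

[5] G. G. Grigoryan and Y. T. Pashayan, arXiv:quant-ph/0001104; V. G. Arkhipkin and I. V. Timofeev, arXiv:quant-ph/0103130.

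[6] V. Kudriašov, H. R. Hamedi, and J. Ruseckas, arXiv:2407.00260.

[7] Q-H. Park and H. J. Shin, Phys. Rev. A **57**, 4643 (1998); J. A. Byrne, I. R. Gabitov, and G. Kovačič, Physica D **186**, 69 (2003).

[8] A. V. Rybin, I. P. Vadeiko, and A. R. Bishop, arXiv:quant-ph/0504096. This work also uses a scalar Riccati equation analogous to Eq. (17).

[9] S. Li, G. Biondini, and G. Kovačič, arXiv:2405.10117; for two-level atoms, S. Li and P. D. Miller, arXiv:2105.13293.

[10] C. Fermanian Kammerer and A. Joye, arXiv:1906.11069; R. L. Frank and Z. Gang, arXiv:1906.07908; S. Bachmann and S. Schraven, arXiv:2611.02231.

[11] M. V. Berry, Proc. R. Soc. London A **429**, 61 (1990).

[12] R. Killip, M. Vişan, and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018).

[13] M. S. Brodskii, *Triangular and Jordan Representations of Linear Operators* (American Mathematical Society, Providence, 1971).

[14] A. B. Matsko, Y. V. Rostovtsev, O. Kocharovskaya, A. S. Zibrov, and M. O. Scully, Phys. Rev. A **64**, 043809 (2001).
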